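\documentclass[11pt]{article}
\usepackage{amsfonts}
\usepackage{latexsym}
\usepackage{amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\pf}{\noindent {\it Proof}. }
\newcommand{\eop}{\hfill$\Box$\medskip}
\newcommand{\step}[2]{\medskip\noindent{\sc Step #1}: {\it #2}}

\begin{document}
\small

\title{\bf The maximal number of facets of a 0/1 polytope, up to a polynomial factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\footnotesize Let $g(n)$ be the largest number of facets of an
$n$-dimensional 0/1 polytope. We prove that, for all large $n$,
$$(n-10^4)!\leq g(n)\leq C\,\frac{(n-2)!}{\sqrt n},$$
where $C$ is an absolute constant. The lower bound improves a recent
result of Castillo and Ferroni and disproves their conjecture on the
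growth of $g(n)$. The upper bound improves the estimate $O((n-2)!)$ of
Fleiner, Kaibel and Rote.
\end{abstract}

\section{Introduction}

A 0/1 polytope is the convex hull of a set of points of $\{0,1\}^n$.
In this article we determine, up to a factor polynomial in $n$, how
many facets such a polytope can have.

Denote the number of facets of an $n$-dimensional polytope $P$ by
$f_{n-1}(P)$, and put
\begin{equation}
g(n):=\max\big\{f_{n-1}(P): P\subseteq\R^n\hbox{ an $n$-dimensional 0/1 polytope}\big\}.
\end{equation}
The problem of estimating $g(n)$ goes back to Fukuda and Ziegler (see
\cite{Z}). Fleiner, Kaibel and Rote \cite{FKR} showed that
\begin{equation}\label{fkr}
g(n)\leq 30(n-2)!
\end{equation}
for large $n$, and to our knowledge this has not been improved. The
first superexponential lower bound, $(cn/\log n)^{n/4}$, was obtained
by B\'ar\'any and P\'or \cite{BP} with random polytopes. Gatzouras,
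Giannopoulos and Markoulakis raised it to $(cn/\log^2n)^{n/2}$ in
\cite{GGM1} and to $(cn/\log n)^{n/2}$ in \cite{GGM2}, and Friedland
\cite{Fr} reached $(cn)^{n/2}$. Castillo and Ferroni \cite{CF} then
found an explicit construction which gives much more:
\begin{equation}\label{cf}
g(n)\geq\big(n-\lceil 2\log_2n\rceil-1\big)!\qquad(n\geq10).
\end{equation}
We show that the logarithmic term in \eqref{cf} can be replaced by a
constant.

\begin{theorem}\label{lower}
For all sufficiently large $n$,
\begin{equation}
g(n)\geq (n-10^4)!.
\end{equation}
\end{theorem}

By \eqref{fkr} and \eqref{cf}, the order of $\log(n!/g(n))$ lies
between $\log n$ and $\log^2n$. Castillo and Ferroni asked which of
the two is correct, and conjectured in the last section of \cite{CF}
that $\log(n!/g(n))/\log^2n$ tends to a positive limit.
Theorem~\ref{lower} shows that the order is $\log n$, so the
conjecture is false.

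One may now ask whether $(n-2)!$ is the true order of $g(n)$. Our
second result shows that it is not.

\begin{theorem}\label{upper}
There is an absolute constant $C>0$ such that, for all $n\geq2$,
\begin{equation}
g(n)\leq C\,\frac{(n-2)!}{\sqrt n}.
\end{equation}
\end{theorem}

Thus $g(n)=n!/n^{\alpha_n}$ with $5/2-o(1)\leq\alpha_n\leq10^4$ for
large $n$. We have not tried to optimize the constant $10^4$, and we
do not determine the exact exponent.

\section{Preliminaries}

We write $\langle\cdot,\cdot\rangle$ for the standard inner product
and $\|\cdot\|_p$ for the $\ell_p$-norm. The symbol $|\cdot|$ stands
for cardinality, or for volume in the appropriate dimension. The map
$\pr_i$ deletes the $i$-th coordinate, and $x_I$ is the restriction of
$x$ to the coordinates in $I$. Logarithms without a subscript are
natural, and $c,C$ are positive absolute constants whose values may
vary. We always assume that $n$ is sufficiently large.

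Two classical inequalities will be needed for Theorem~\ref{upper}. The
first is the Blaschke--Santal\'o inequality (see \cite[Section
10.5]{Schn}), combined with the bound $(2\pi e/d)^{d/2}$ for the
volume of the Euclidean unit ball. The second is due to Rogers and
Shephard \cite{RS}.

\begin{lemma}\label{santalo}
If a convex body $K\subset\R^d$ has its centroid at the origin, then
its polar body satisfies $|K|\,|K^\circ|\leq(2\pi e/d)^d$.
\hfill$\Box$
\end{lemma}

\begin{lemma}\label{rogers}
Let $K\subset\R^p\times\R^q$ be a convex body with projection $K'$ on
$\R^q$, and let $K_y=\{u:(u,y)\in K\}$. Then
$|K_y|\,|K'|\leq\binom{p+q}{p}|K|$ for every $y\in\R^q$.
\hfill$\Box$
\end{lemma}

The polytopes of Theorem~\ref{lower} will be invariant under
permutations within certain blocks of coordinates. Let $\Sigma$ be a
finite set and let $L_j$, $j\in\Sigma$, be nonnegative integers with
sum $n$. Let $Y_j$ be a set of $L_j+1$ consecutive integers, and put
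$Y=\prod_jY_j$. A function on $Y$ is {\it separable} if it has the
form $G(v)=\kappa+\sum_jG_j(v_j)$ with $\kappa$ constant.

\begin{definition}{\rm
Let $V\subseteq Y$. A nonzero separable function $G$ is {\it
$V$-extremal} if:
\begin{itemize}
\item[(E1)] for each $j$, the increments $G_j(k)-G_j(k-1)$ are
strictly increasing in $k$;
\item[(E2)] $G\geq0$ on $V$;
\item[(E3)] every separable function which vanishes on
$\{v\in V:G(v)=0\}$ is a multiple of $G$.
\end{itemize}}
\end{definition}

The next lemma is a version for several blocks of the argument in
\cite[Section 3]{CF}.

\begin{lemma}\label{blocks}
If there are $N\geq2$ pairwise non-proportional $V$-extremal
functions, then $g(n)\geq N\prod_jL_j!$.
\end{lemma}

\pf Split the $n$ coordinates into blocks of sizes $L_j$. For
$x\in\{0,1\}^n$, let $v(x)_j$ be $\min Y_j$ plus the number of ones of
$x$ in block $j$. Put $P={\rm conv}\{x:v(x)\in V\}$.

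Fix a linear order on each block, and call $x$ sorted if in each block
its ones precede its zeros. The map $x\mapsto v(x)$ is a bijection
from the sorted points onto $Y$. For separable $G$ there is a unique
affine function $\ell_G$ with $\ell_G(x)=G(v(x))$ for all sorted $x$;
its coefficients in block $j$ are the successive increments of $G_j$.
The map $G\mapsto\ell_G$ is a linear bijection onto the space of
affine functions on $\R^n$.

Let $G$ be $V$-extremal. By (E1), $\ell_G(x)\geq G(v(x))$ on
$\{0,1\}^n$, so $\ell_G\geq0$ on $P$ by (E2). By (E3), the vertices of
$P$ at which $\ell_G$ vanishes span a hyperplane. Since $N\geq2$, two
different hyperplanes arise in this way. Hence $\dim P=n$, and each
$\ell_G$ defines a facet. The facet determines $\ell_G$ up to a
positive factor. Sorting the coefficients in each block, we recover
the linear orders, and then $G$ up to that factor. So all
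$N\prod_jL_j!$ facets are distinct. \eop

Let us describe how the lemma will be used. In \cite{CF} there is one
large block, and its convex function is cancelled by about $2\log_2n$
auxiliary coordinates which act as digits. Each digit costs a factor
of about $n$ in the number of facets. We shall instead use many blocks
and let them act as digits in turn.

A word with $L_j$ letters equal to $j$ describes a monotone lattice
path in $Y$, that is, a simplex in the staircase triangulation of a
product of simplices. There are $n!/\prod_jL_j!$ such words, and we
want nearly as many extremal functions. We cut the word into stages.
In each stage, a few blocks are taken off the path and set to values
in $\{1,2,3,4\}$, where they act as digits. The path went through
these values much earlier, at a time when the dependence of $G$ on the
word was far weaker, and so these digits have accurately known
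weights. (The passage to ever smaller reservoirs is in the spirit of
iterative absorption \cite{KO}.) The first stage has no earlier part
to rely on. However, its length is only a power of $\log n$, and there
a separate construction loses just a constant factor per digit.

\section{Digits and words}

For the proof of Theorem~\ref{lower} we fix the parameters
\begin{equation}\label{param}
\begin{gathered}
b=\lceil400\log_2n\rceil,\qquad l_0=b^6,\qquad M=l_0^3,\qquad m=8M,\\
s=\lceil\log_2(400Mb)\rceil,\qquad r=4(b+s).
\end{gathered}
\end{equation}
Note that $s=O(\log\log n)$, so $r\leq8b$. We begin with the digits
for the first stage.

\begin{lemma}\label{digits}
There exist a vector $\gamma\in(0,\infty)^r$, nonempty sets
$B(i,h)\subseteq\{0,1\}^r$ indexed by the integers $0\leq i<4M$ and
$0\leq h<2^b$, and a set ${\cal Q}\subset\R^r$ of $M^{4b}$ pairwise
non-proportional vectors, such that every $q\in{\cal Q}$ has the
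following properties.
\begin{itemize}
\item[\rm(i)] $\|q-\gamma\|_1\leq1/2$.
\item[\rm(ii)] $|\langle q,y\rangle-2^b-h|\leq1$ for all $y\in B(i,h)$.
\item[\rm(iii)] Let $h_0,\ldots,h_{4M-1}$ be arbitrary. If, for each
$i$, the function $\langle q',\cdot\rangle$ is constant on the set of
minimizers of $\langle q,\cdot\rangle$ in $B(i,h_i)$, then $q'$ is a
multiple of $q$.
\end{itemize}
\end{lemma}

\pf Index the standard basis of $\R^r$ as $e_{\beta,a}$, with {\it
level} $0\leq\beta<b+s$ and {\it row} $1\leq a\leq4$. Put
$\gamma_{\beta,a}=2^{\beta-s}$ and
$$u_{\beta,0}=e_{\beta,3}-e_{\beta-1,1}-e_{\beta-1,2}\quad(\beta\geq1),\qquad
u_{\beta,a}=e_{\beta,a}-e_{\beta,a+1}\quad(a=1,2,3).$$
These $r-1$ vectors are orthogonal to $\gamma$. Solving level by
level, we see that there is exactly one $x\in\R^r$ with prescribed
values of $x_{0,1}$ and of all $\langle x,u_{\beta,a}\rangle$. For
fixed $a\in\{0,1,2,3\}$, the vectors $u_{\beta,a}$ have disjoint
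supports and leave a row free: row $4$ if $a\leq2$, and row $1$ if
$a=3$. Write $u^+$ and $u^-$ for the positive and negative parts of
$u$.

Given $i$ and $h$, let $a$ be the residue of $i$ modulo $4$. For every
$\beta$ for which $u_{\beta,a}$ is defined, choose one of
$u_{\beta,a}^+$ and $u_{\beta,a}^-$. Let $N\leq b$ be the number of
$\beta\geq s$ for which $u_{\beta,a}^-$ was chosen. Add up the chosen
vectors, and write the binary digits of $2^sh+iN$ in the free row,
with the digit of $2^\beta$ at level $\beta$. Let $B(i,h)$ be the set
of all vectors obtained. Since $iN\leq4Mb\leq2^s/100$, the number $iN$
occupies only levels below $s$. Moreover, for $y\in B(i,h)$,
\begin{equation}\label{gammay}
2^s\langle\gamma,y\rangle-2^{b+s}-2^sh\in\{iN-1,\,iN-2\}.
\end{equation}

For each $\beta\geq s$ and $a\in\{0,1,2,3\}$, choose an integer
$i_{\beta,a}\in[0,4M)$ congruent to $a$ modulo $4$. There are $M^{4b}$
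choices in all. Define $x$ by
$$x_{0,1}=1,\qquad\langle x,u_{\beta,a}\rangle=0\quad(\beta<s),\qquad
\langle x,u_{\beta,a}\rangle=i_{\beta,a}\quad(\beta\geq s).$$
Different choices give non-proportional vectors, and
$x_{\beta,a}=2^\beta$ for $\beta<s$. The equations also give
$$|x_{\beta,a}-x_{\beta,3}|\leq8M\qquad\hbox{and}\qquad
0\leq x_{\beta+1,3}-2x_{\beta,3}\leq16M.$$
Hence $W:=x_{b+s-1,3}/2^{b+s-1}$ is at least $1$, and summing a
geometric series we get $0\leq2^\beta W-x_{\beta,3}\leq16M$. Let
${\cal Q}$ consist of the vectors $q=x/(2^sW)$. Then
$\|q-\gamma\|_1\leq24Mr2^{-s}\leq1/2$. This is (i), and (ii) follows
from (i) and \eqref{gammay}.

For (iii), observe that changing the choice $u_{\beta,a}^-$ to
$u_{\beta,a}^+$ in a vector $y\in B(i,h)$ changes $\langle x,y\rangle$
by $0$ if $\beta<s$, and by $i_{\beta,a}-i$ if $\beta\geq s$. Thus,
for $\beta<s$, two minimizers in $B(a,h_a)$ differ by $u_{\beta,a}$.
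For $\beta\geq s$ and $i=i_{\beta,a}$, two minimizers in $B(i,h_i)$
differ by $u_{\beta,a}$ plus a vector supported on the levels below
$s$. Subtracting a multiple of $q$ from $q'$, we may assume that
$q'_{0,1}=0$. The differences of the first kind show that $q'$
vanishes on the levels below $s$. Those of the second kind then show
that $q'$ is orthogonal to every $u_{\beta,a}$. So $q'=0$. \eop

Next we define the alphabet $\Sigma$. It is the disjoint union of a
set $J_0$ of $r$ letters, one blank letter, and, for every
$l_0\leq l\leq n$, a letter $\omega_l$ and a set $J_l$ of
\begin{equation}
b_l:=\lceil\log_2(n^{400}l^{-30})\rceil\leq b
\end{equation}
letters. We read a word as follows. Its first $r$ letters form the
{\it prefix}, and the next $m$ letters form {\it stage} $0$. Then come
the stages $l_0,l_0+1,\ldots$, where stage $l$ runs up to and
including the first $\omega_l$ after the preceding stage.

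\begin{definition}{\rm
A word of length $n$ is {\it good} if it consists exactly of the
prefix and the stages $0,l_0,\ldots,S$, for some $l_0\leq S\leq n$,
and the following hold for all $l_0\leq l\leq S$:
\begin{itemize}
\item[(W1)] the prefix lists $J_0$ in a fixed order, and stage $0$
contains no letter of $J_0$;
\item[(W2)] stage $l$ has length at most $l^3$;
\item[(W3)] at most one position of stage $l$ carries a letter of $J_l$;
\item[(W4)] each letter of $J_l$ occurs at least four times in the
stages of index at most $l^{0.95}$.
\end{itemize}}
\end{definition}

\begin{lemma}\label{words}
There exist $S$ and $(L_j)_{j\in\Sigma}$ such that the set ${\cal W}$
of good words with last stage $S$, in which every letter $j$ occurs
$L_j$ times, satisfies
\begin{equation}
|{\cal W}|\prod_{j\in\Sigma}L_j!\geq\frac{n!}{2n^3(e^2m)^r}.
\end{equation}
\end{lemma}

\pf Give probability $1/m$ to each letter of $J_0$. For $l\geq l_0$,
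give probability $l^{-2}$ to $\omega_l$ and $l^{-2.7}$ to each letter
of $J_l$. These probabilities add up to $o(1)$, and the blank letter
receives the rest. Consider an infinite word with independent letters.
It satisfies (W1) with probability
$m^{-r}(1-r/m)^m\geq(e^2m)^{-r}$. We condition on this event. The
stages $0,l_0,\ldots,n$ are then independent.

For given $l$, condition (W2) fails with probability at most $e^{-l}$.
Condition (W3) fails only if the first two letters from
$J_l\cup\{\omega_l\}$ after the start of stage $l$ both lie in $J_l$.
This has probability at most $b^2l^{-1.4}$.

For (W4), fix $j\in J_l$ and put $t=l^{0.95}$. If $t\leq2l_0$, the
number of occurrences of $j$ in stage $0$ is binomial, with mean at
least $ml^{-2.7}\geq t^3l^{-2.7}=l^{0.15}$. If $t>2l_0$, there are at
least $t/3$ stages $l'\in[t/2,t]$, and they contain $j$ independently,
with probabilities
$$\frac{l^{-2.7}}{l^{-2.7}+(l')^{-2}}\geq\frac{t^2l^{-2.7}}8.$$
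In both cases the number of occurrences is bounded below by a sum of
independent indicators with mean at least $l^{0.15}/24$. By Chernoff's
inequality, it is less than four with probability at most
$\exp(-l^{0.15}/200)$. Since $l_0=b^6$,
$$\sum_{l\geq l_0}\big(e^{-l}+b^2l^{-1.4}+b\exp(-l^{0.15}/200)\big)=o(1).$$
So, with unconditional probability at least $\frac12(e^2m)^{-r}$, the
infinite word satisfies (W1)--(W4) for all $l_0\leq l\leq n$.

In that event its $n$-th letter lies in some stage $S\in[l_0,n]$, and
its first $n-1$ letters followed by $\omega_S$ form a good word. Here
$S$ is determined by those $n-1$ letters, and $\omega_S$ has
probability at least $n^{-2}$. Thus a random word of length $n$ is
good with probability at least $\frac12n^{-2}(e^2m)^{-r}$. For some
$S$, it is good with last stage $S$ with probability at least
$\frac12n^{-3}(e^2m)^{-r}$. The same bound holds conditionally on some
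value $(L_j)$ of the letter counts. Given these counts, the word is
uniform among $n!/\prod_jL_j!$ possibilities, and the lemma follows.
\eop

\section{From words to facets: the main lemma}

We keep the objects provided by Lemmas \ref{digits} and \ref{words},
and identify $\R^r$ with $\R^{J_0}$. In this section $l$ and $l'$
range over $\{0,l_0,\ldots,S\}$. Put $Y_j=\{-1,0,\ldots,L_j-1\}$ if
$j\in J_0\cup\{\omega_{l_0},\ldots,\omega_S\}$, and
$Y_j=\{0,\ldots,L_j\}$ otherwise.

\begin{lemma}\label{main}
There is a set $V\subseteq Y$ which has $|{\cal W}|\,M^{4b}$ pairwise
non-proportional $V$-extremal functions.
\end{lemma}

\pf We first define $V$, and then construct one function for each pair
$(w,q)\in{\cal W}\times{\cal Q}$.

\step{1}{The set $V$.} Let $D=n^{302}$, $H_0=2^b\geq n^{400}$, and
$H_l=2^{b_l}$ for $l>0$. Then
\begin{equation}\label{Hl}
n^{370}\leq n^{400}l^{-30}\leq H_l\leq\min\{2n^{400}l^{-30},H_0\}\qquad(l>0).
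\end{equation}
For $l>0$, let the numbers $\gamma_j$, $j\in J_l$, be
$1,2,4,\ldots,2^{b_l-1}$, and define
\begin{equation}\label{Aj}
A_j(k)=D(k-2)(k-3)+\gamma_j\max\{4-k,0\}\qquad(j\in J_l).
\end{equation}
For all other letters let $A_j(k)=Dk(k+1)$ when $k\geq0$. Finally, put
$A_j(-1)=\gamma_j$ for $j\in J_0$, and $A_{\omega_l}(-1)=2H_0-2H_l$
for $l>0$. Every $A_j$ is nonnegative on $Y_j$, with second
differences at least $2D$. Set
$$A(v)=\sum_{j\in\Sigma}A_j(v_j)-2H_0.$$
Our extremal functions will be small perturbations of $A$.

Define
$$\begin{array}{llll}
I_0=\Sigma\setminus J_0,& R_0=2m,&\Delta_0=100,&\\[2pt]
I_l=\Sigma\setminus(J_l\cup\{\omega_l\}),\quad& R_l=l^4,\quad&\Delta_l=l^{294}\quad&(l>0),
\end{array}$$
and, for every $l$,
$$p_l(\rho)=l^{300}+\Delta_l\rho,\qquad\pi_l(\rho)=p_l(1)+\cdots+p_l(\rho).$$
We have $p_0(R_0+1)\leq l_0^4$, and $p_l(R_l+1)\leq2l^{300}$ for
$l>0$. Also,
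\begin{equation}\label{scales}
p_l(R_l+1)\leq p_{l'}(0)\qquad(l<l').
\end{equation}
Let $X_l$ be the set of $k\in\prod_{j\in I_l}Y_j$ with nonnegative
coordinates such that
\begin{equation}
\|k\|_1\leq R_l\qquad\hbox{and}\qquad
z_l(k):=\sum_{j\in I_l}A_j(k_j)+\pi_l(\|k\|_1)\leq H_l/2.
\end{equation}
Note that $z_l(k)$ is a nonnegative integer. To each $k\in X_l$ we
attach a set $V_l(k)$ of points of $Y$ which agree with $k$ on $I_l$.

For $l=0$, let $V_0(k)$ consist of the points whose restriction to
$J_0$ is $-y$, where
\begin{equation}
y\in B\big(i(k),H_0-1-z_0(k)\big),\qquad
i(k):=\min\big\{\lfloor\|k\|_1/2\rfloor,\,4M-1\big\}.
\end{equation}
For $l>0$, let $V_l(k)$ consist of two points $v'=v'_l(k)$ and
$v''=v''_l(k)$. Both have $\omega_l$-coordinate $-1$. The
$J_l$-coordinates of $v'$ lie in $\{1,4\}$, those of $v''$ lie in
$\{2,3\}$, and they are chosen so that
\begin{equation}\label{codes}
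\big|A(v')+\pi_l(\|k\|_1)+l^{289}(\|k\|_1+1)\big|\leq2,\qquad
\big|A(v'')+\pi_l(\|k\|_1)\big|\leq2.
\end{equation}
To see that this is possible, note that for such points
$$A(v)+\pi_l(\|k\|_1)=z_l(k)-2H_l+\sum_{j\in J_l}A_j(v_j).$$
So the last sum has to be within $2$ of a given number in
$[H_l,2H_l]$. With coordinates in $\{1,4\}$, it takes the values
$2Db_l+3t$ for all integers $0\leq t<H_l$. With coordinates in
$\{2,3\}$, it takes the values $H_l-1+t$. Since $2Db_l\leq H_l$, both
sets of values suffice.

Let $V$ be the union of all the sets $V_l(k)$. From now on we fix
$w\in{\cal W}$ and $q\in{\cal Q}$.

\step{2}{The path of $w$.} An occurrence of a letter in stage $l$ is
{\it ordinary} if the letter belongs to $I_l$. The other occurrences
are those in the prefix, the last letters of the stages $l>0$, and at
most one occurrence of a letter $j\in J_l$ in each stage $l>0$. We
call such a $j$ {\it exceptional}, and we shall assign to it a {\it
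skipped value} $\nu_j\in\{1,4\}$.

Read $w$ from left to right, keeping a counter for each letter. All
counters start at $0$. An ordinary occurrence of $j$ raises its
counter by one, except that the counter is raised by two if it would
otherwise land on $\nu_j$. Other occurrences change nothing. By (W4),
for $j\in J_l$ with $l>0$, the counter reaches at least $4$, and makes
its double move if it has one, within the stages of index at most
$l^{0.95}$. Consequently, the counter of every letter $j$ runs through
all nonnegative elements of $Y_j$ except the skipped value.

Let $T_l$ be the set of vectors $(k_j)_{j\in I_l}$ shown by the
counters during stage $l$, including its beginning and its end. We
call them the {\it states} of stage $l$. Different states of a stage
have different $\ell_1$-norms.

We claim that $T_l\subseteq X_l$, whatever the skipped values are. Let
$k\in T_l$. By (W2),
$$\|k\|_1\leq2m+2\sum_{0<l'\leq l}(l')^3\leq R_l.$$
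The quadratic terms of the $A_j$, together with $\pi_l$, contribute at
most $n^{305}\leq H_l/4$ to $z_l(k)$. The second term of \eqref{Aj},
summed over $j\in J_{l'}$, contributes at most $4H_{l'}$, and it
vanishes if $(l')^{0.95}<l$. For $l>0$, by \eqref{Hl}, these
contributions total at most
$$8n^{400}\sum_{l'\geq l^{1.05}}(l')^{-30}\leq n^{400}l^{-30.4}\leq H_l/4.$$
For $l=0$ they total at most
$8n^{400}\sum_{l'\geq l_0}(l')^{-30}\leq H_0/4$. This proves the
claim.

The states of stage $l$ do not depend on $\nu_j$ for $j\in J_{l'}$
with $l'\leq l$, because those double moves are over before stage $l$
begins. We may therefore define the skipped values in decreasing order
of $l$. If stage $l$ has an exceptional letter $j$, let
$k^{(l)}\in T_l$ be the state at which it is read, and let $\nu_j$ be
the $j$-th coordinate of $v'_l(k^{(l)})$.

\step{3}{The function $G$.} It will have the form
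\begin{equation}
G(v)=A(v)+\kappa_0+\sum_{j\in\Sigma}U_j(v_j),
\end{equation}
with $U_j(0)=0$ for all $j$, and $U_j(-1)=q_j-\gamma_j$ for
$j\in J_0$.

By a {\it step} we mean a pair $(j,i)$ with $1\leq i\leq\max Y_j$. We
order the steps by the time at which the counter of $j$ passes from
$i-1$ to $i$; a double move consists of two consecutive steps. Each
step will receive a weight $\lambda(j,i)$. We write
$\widetilde U_j(k)=\sum_{i=1}^k\lambda(j,i)$, and set
$U_j(k)=\widetilde U_j(k)$ for every $k\geq0$ which is not a skipped
value. It remains to define the weights, the constant $\kappa_0$, and
the numbers $U_j(\nu_j)$ and $U_{\omega_l}(-1)$.

For $k\in X_l$ and $v\in V_l(k)$, put
$$\varepsilon(v)=A(v)+\pi_l(\|k\|_1)+\sum_{j\in J_l}U_j(v_j),\qquad
\varepsilon_l(k)=\min_{v\in V_l(k)}\varepsilon(v).$$
With $\kappa_l=\kappa_0+U_{\omega_l}(-1)$ for $l>0$, we then have
\begin{equation}\label{Psi}
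\Psi_l(k):=\min_{v\in V_l(k)}G(v)
=\kappa_l+\sum_{j\in I_l}U_j(k_j)-\pi_l(\|k\|_1)+\varepsilon_l(k).
\end{equation}
We go through the stages in increasing order, and arrange that:
\begin{itemize}
\item[(a)] $|\varepsilon_l(k)|\leq\Delta_l/10$ for all $k\in X_l$;
\item[(b)] a step of stage $l$ which raises $\sum_{j\in I_l}k_j$ from
$\rho-1$ to $\rho$ has weight within $\Delta_l/5$ of $p_l(\rho)$;
\item[(c)] $\Psi_l=0$ on $T_l$.
\end{itemize}

For $l=0$ we have $\varepsilon(v)=z_0(k)-2H_0+\langle q,y\rangle$.
This lies in $[-2,0]$ by Lemma~\ref{digits}(ii), so (a) holds.

Let $l>0$. The first four steps of each $j\in J_l$ belong to stages of
index at most $l^{0.95}$. By (b) for these stages, their weights lie
in $(0,2l^{285}]$. Hence
\begin{equation}\label{small}
0\leq\widetilde U_j(k)\leq8l^{285}\qquad(j\in J_l,\ 1\leq k\leq4).
\end{equation}
If stage $l$ has an exceptional letter $j$, define $U_j(\nu_j)$ by the
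equation
\begin{equation}\label{tie}
\varepsilon\big(v'_l(k^{(l)})\big)=\varepsilon\big(v''_l(k^{(l)})\big).
\end{equation}
This unknown occurs once on the left and does not occur on the right,
and all other terms are already defined. Since
$8bl^{285}+4\leq l^{286}$, we get from \eqref{codes} and \eqref{small}
that
\begin{equation}\label{penalty}
\big|U_j(\nu_j)-l^{289}(\|k^{(l)}\|_1+1)\big|\leq l^{286},
\qquad\hbox{and so}\qquad U_j(\nu_j)-\widetilde U_j(\nu_j)\geq l^{288}.
\end{equation}
Whether or not there is an exceptional letter, $\varepsilon(v)$ is now
defined on every $V_l(k)$, and
$$|\varepsilon(v)|\leq l^{289}(l^4+1)+2l^{286}\leq\Delta_l/10.$$
Thus (a) holds.

For any $l$, the weights of stage $l$ are now defined as follows.
Suppose that a move leads from the state $k$ to the state $k'$, and
let $\rho=\|k'\|_1$. The last step of the move receives the weight
$p_l(\rho)+\varepsilon_l(k)-\varepsilon_l(k')$. If the move is double,
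its first step receives the weight $p_l(\rho-1)$. Then (b) follows
from (a). Since states avoid the skipped values, the right-hand side
of \eqref{Psi} is constant on $T_l$. We choose $\kappa_l$ so that this
constant is zero. This gives (c), and for $l>0$ it defines
$U_{\omega_l}(-1)$.

All weights lie in $(0,2n^{300}]$, and there are at most $n$ steps. It
follows that $|\kappa_l|\leq5n^{301}$ for all $l$, and that
$|U_j|\leq10n^{301}<D/2$ for all $j$. Therefore every $A_j+U_j$ has
positive second differences, which is (E1).

\step{4}{Proof of {\rm(E2)}.} In view of (c), it is enough to show
that
\begin{equation}\label{strict}
\Psi_l(k)>0\qquad(k\in X_l\setminus T_l).
\end{equation}
List the steps of the letters of $I_l$ in order, and let
$\lambda_1,\lambda_2,\ldots$ be their weights. By (b) and
\eqref{scales}, this sequence is increasing. The steps of stage $l$
have the indices $\rho_-<\rho\leq\rho_+$, where $\rho_-$ and $\rho_+$
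are the norms of the first and the last state. Again by (b) and
\eqref{scales},
\begin{equation}\label{outside}
\lambda_\rho\leq p_l(0)\quad(\rho\leq\rho_-),\qquad
\lambda_\rho\geq p_l(R_l+1)\quad(\rho>\rho_+).
\end{equation}
Put $\varphi(\rho)=\kappa_l+\lambda_1+\cdots+\lambda_\rho-\pi_l(\rho)$.
For a state $k$ we have $\varphi(\|k\|_1)=-\varepsilon_l(k)$, and the
first step of a double move leaves $\varphi$ unchanged. So
$\varphi\geq-\Delta_l/10$ on $[\rho_-,\rho_+]$. By \eqref{outside},
$\varphi(\rho)\geq9\Delta_l/10$ for all other $\rho\leq R_l$.

Let $k\in X_l\setminus T_l$ and $\rho=\|k\|_1$. We can write
$\Psi_l(k)=\varphi(\rho)+\varepsilon_l(k)+\delta_1+\delta_2$, where
$$\delta_1=\sum_{j\in I_l}\widetilde U_j(k_j)-(\lambda_1+\cdots+\lambda_\rho),\qquad
\delta_2=\sum_{j\in I_l}\big(U_j(k_j)-\widetilde U_j(k_j)\big).$$
Here $\delta_1\geq0$ because the weights increase, and $\delta_2\geq0$
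by \eqref{penalty}. If $\rho\notin[\rho_-,\rho_+]$, then
\eqref{strict} follows from (a). If $\rho\in[\rho_-,\rho_+]$, it
suffices to check that $\delta_1+\delta_2>\Delta_l/5$. There are two
cases.

If the steps $(j,i)$ with $j\in I_l$ and $i\leq k_j$ are not the first
$\rho$ steps of the list, then (b) and \eqref{outside} give
$\delta_1\geq\lambda_{\rho+1}-\lambda_\rho\geq3\Delta_l/5$.

If they are the first $\rho$ steps, then $k$, not being a state, is
the midpoint of a double move of stage $l$. So $k_j=\nu_j$ for some
$j\in J_{l'}$ with $l'>0$ and $l\leq(l')^{0.95}$. Now \eqref{penalty}
gives $\delta_2\geq(l')^{288}\geq\Delta_l$. This proves
\eqref{strict}.

\step{5}{Proof of {\rm(E3)}.} Let $Z=\{v\in V:G(v)=0\}$, and let $G'$
be a separable function which vanishes on $Z$. Write
$G'(v)=\kappa'+\sum_jG'_j(v_j)$ with $G'_j(0)=0$, and put
$q'=(G'_j(-1))_{j\in J_0}$. For $G$ itself, the corresponding vector
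is $q$.

For $k\in T_0$, the points of $Z\cap V_0(k)$ correspond to the
minimizers of $\langle q,\cdot\rangle$ in $B(i(k),H_0-1-z_0(k))$, so
$\langle q',\cdot\rangle$ is constant on these minimizers. During
stage $0$, the norm of the state rises from $0$ to at least $8M$, by
at most $2$ at a time. Hence $i(k)$ takes all the values
$0,\ldots,4M-1$. By Lemma~\ref{digits}(iii), $q'$ is a multiple of
$q$. After subtracting a multiple of $G$ from $G'$, we may assume that
$q'=0$, and we must show that $G'=0$.

We now have $\kappa'+\sum_{j\in I_0}G'_j(k_j)=0$ for all $k\in T_0$.
The state $k=0$ gives $\kappa'=0$. Successive states differ in one
coordinate, so each $G'_j$ vanishes at every value shown by its
counter in stage $0$.

Let $l>0$, and suppose that each $G'_j$ vanishes at every value shown
by its counter before stage $l$. For $j\in J_l$, this includes all of
$1,2,3,4$ except a skipped value. If $j\in J_l$ is exceptional, then
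both points of $V_l(k^{(l)})$ lie in $Z$, by (c) and \eqref{tie}.
Comparing them gives $G'_j(\nu_j)=0$. Therefore, by (c),
$$G'_{\omega_l}(-1)+\sum_{j\in I_l}G'_j(k_j)=0\qquad(k\in T_l).$$
The first state gives $G'_{\omega_l}(-1)=0$. The following states show
that each $G'_j$ vanishes at the values shown by its counter in stage
$l$. After stage $S$, every element of every $Y_j$ has been accounted
for. Hence $G'=0$, and $G$ is $V$-extremal.

\step{6}{Different pairs give non-proportional functions.} If two of
our functions are proportional, so are their vectors $q$. These
vectors are then equal, and so the two functions are equal. It remains
to recover $w$ from $G$.

By (c) and \eqref{strict}, $G$ determines each $T_l$, and hence the
ordinary letters of each stage, in their order. It also determines the
functions $U_j$. By \eqref{small} and \eqref{penalty}, a letter
$j\in J_l$, $l>0$, is exceptional exactly when
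$\max\{U_j(1),U_j(4)\}\geq l^{288}$. In that case \eqref{penalty}
determines $\|k^{(l)}\|_1$, and hence the position of $j$ in stage
$l$. The prefix and the last letters of the stages $l>0$ are the same
for all words of ${\cal W}$. Thus $w$ is determined. \eop

\section{Measuring the boundary of a 0/1 polytope}

We turn to the upper bound. Let $P$ be an $n$-dimensional 0/1
polytope, translated so that it lies in $[-\frac12,\frac12]^n$. For a
facet $F$, let $a_F$ be its outer normal with coprime integer
coordinates, and write $a=a(x)=a_F$ on the relative interior of $F$.
Let $\mu$ be the surface measure on $\partial P$ divided by $\|a\|_2$.

The number $|(a_F)_i|\,\mu(F)$ is the volume of $\pr_iF$, which is an
integer multiple of $1/(n-1)!$. Since the coordinates of $a_F$ are
coprime, $(n-1)!\,\mu(F)$ is a positive integer, and so
\begin{equation}\label{minvol}
\mu(F)\geq1/(n-1)!.
\end{equation}
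A line parallel to the $i$-th axis contains at most two boundary
points with $a_i\neq0$. Hence, for every Borel function $f\geq0$,
\begin{equation}\label{proj}
\int_{\partial P}f(\pr_ix)\,|a_i|\,d\mu\leq2\int_{[-1/2,1/2]^{n-1}}f.
\end{equation}
In particular,
\begin{equation}\label{budget}
\sum_F\|a_F\|_1\,\mu(F)\leq2n.
\end{equation}
The proof of \eqref{fkr} in \cite{FKR} combines an inequality of this
type with the fact that few integer vectors have $\ell_1$-norm below
$cn^2$. We shall replace $\|a\|_1$ by a function which is still at
least $cn^2$ on almost all of the relevant boundary, but whose
integral is only $O(\sqrt n)$. The approach was suggested by the
estimates of Ball \cite{Ba} and Nazarov \cite{Na} for the Gaussian
perimeter of convex sets.

For $\theta\in[\frac14,\frac12)$, let $I=I(x)=\{i:|x_i|<\theta\}$. The
cube is partitioned into {\it fibres}
$(-\theta,\theta)^I\times\{y\}$, where $I\subseteq\{1,\ldots,n\}$ and
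$\theta\leq|y_i|\leq\frac12$ for $i\notin I$. Computing its volume, we
get
\begin{equation}\label{fibres}
\sum_I\int(2\theta)^{|I|}\,dy=1.
\end{equation}
For a fibre which meets $P$ and has $d:=|I|\geq1$, put
$$K=\{u\in[-\theta,\theta]^I:(u,y)\in P\},\qquad K^+=K+[-1/n,1/n]^I,$$
and let $z$ be the centroid of $K^+$. Adding the $d$ coordinate
segments one at a time, we see that
\begin{equation}\label{thick}
|K^+|\geq\frac2n\sum_{i\in I}|\pr_iK|.
\end{equation}
If a point $x$ of this fibre lies in the relative interior of a facet,
define
\begin{equation}\label{h}
h(x):=\max_{u\in K^+}\langle a_I,u-z\rangle
=\langle a_I,x_I\rangle-\langle a_I,z\rangle+\frac{\|a_I\|_1}n.
\end{equation}
Put $h(x)=0$ if $I(x)$ is empty. Then $h\geq0$.

\begin{lemma}\label{integral}
There is $\theta\in[\frac14,\frac12)$ such that
$\int_{\partial P}h\,d\mu\leq C\sqrt n$.
\end{lemma}

\pf We treat the three terms of \eqref{h} separately. By
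\eqref{budget}, the integral of the third is at most $2$.

The average of the first term over $\theta$ is $\sum_ia_i\xi(x_i)$,
where $\xi(t)=t\min\{1,2-4|t|\}$. On $[-\frac12,\frac12]$ the
derivative $\xi'$ has mean zero, and $|\xi'|\leq2$. By the divergence
theorem and the Cauchy--Schwarz inequality,
$$\int_{\partial P}\sum_ia_i\xi(x_i)\,d\mu=\int_P\sum_i\xi'(x_i)\,dx
\leq\bigg(\int_{[-1/2,1/2]^n}\Big(\sum_i\xi'(x_i)\Big)^2dx\bigg)^{1/2}\leq2\sqrt n.$$
We fix $\theta$ with $\int\langle a_I,x_I\rangle\,d\mu\leq2\sqrt n$.

For the second term, consider one fibre. Let $\tau=\theta+1/n\leq1$,
so that $K^+\subseteq[-\tau,\tau]^I$, and put
$$v=\frac{|K^+|}{(2\tau)^d},\qquad v_i=\frac{|\pr_iK|}{(2\tau)^{d-1}}\leq1.$$
By \eqref{thick}, $\sum_iv_i^2\leq\sum_iv_i\leq nv$. If $X$ is uniform
in $[-\tau,\tau]^I$, Jensen's inequality on $K^+$ gives
$$v\,e^{\|z\|_2^2}\leq{\mathbb E}\,e^{\langle z,X\rangle}\leq e^{\|z\|_2^2/2}.$$
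So $\|z\|_2^2\leq2\log(1/v)$, and
$\sum_i|z_i|v_i\leq(2nv\log(1/v))^{1/2}\leq\sqrt n$. Since
$(\tau/\theta)^d\leq e^4$, it follows that
$$\sum_{i\in I}|z_i|\,|\pr_iK|\leq2e^4\sqrt n\,(2\theta)^d.$$
The point $z$ depends only on $I$ and $y$. Applying \eqref{proj} for
each $I$ and each $i\in I$, and then \eqref{fibres}, we obtain
$$\int_{\partial P}|\langle a_I,z\rangle|\,d\mu
\leq2\sum_I\int\sum_{i\in I}|z_i|\,|\pr_iK|\,dy\leq4e^4\sqrt n.$$
This completes the proof. \eop

Fix this value of $\theta$. Call a facet $F$ {\it regular} if
$\mu(F)\leq n^3/(n-1)!$ and $a_F$ has fewer than $0.4n$ zero
coordinates. Let $\Gamma$ be the union of the relative interiors of
the regular facets.

\begin{lemma}\label{large}
The set $E=\{x\in\Gamma:h(x)\leq10^{-4}n^2\}$ satisfies
$\mu(E)\leq e^{-cn}$.
\end{lemma}

\pf Since $2\theta\geq\frac12$, Chernoff's inequality shows that the
image under each $\pr_i$ of the set $\{x:|I(x)|<0.4n\}$ has volume at
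most $e^{-cn}$. By \eqref{proj}, and because $\|a\|_1\geq1$, the part
of $\partial P$ in this set has measure at most $2ne^{-cn}$.

Now fix $I$ with $d=|I|\geq0.4n$, and let $F$ be a regular facet with
normal $a$. Then $a_i\neq0$ for some $i\in I$. On the section
$F_y=\{u\in\R^I:(u,y)\in F\}$, let $\mu_y$ be $(d-1)$-dimensional
volume divided by $\|a_I\|_2$. The map $\pr_i$ carries both $\mu$ and
$\mu_y$ to Lebesgue measure divided by $|a_i|$. So
$\mu=\int\mu_y\,dy$ on $F$. The projection of $F$ on the coordinates
outside $I$ is a translate of a full-dimensional 0/1 polytope, and has
volume at least $1/(n-d)!$. Lemma~\ref{rogers}, applied to $\pr_iF$,
therefore gives
\begin{equation}\label{section}
\mu_y(F_y)\leq\binom{n-1}{d-1}(n-d)!\,\mu(F)\leq\frac{n^3}{(d-1)!}.
\end{equation}

Let $\alpha$ be the $\mu_y$-measure of the part of $E$ in the fibre
given by $I$ and $y$; we may assume that this part is nonempty. We
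estimate $\alpha$ in two ways. First, $\|a_I\|_1\geq1$ there, so the
argument for \eqref{proj}, applied within the fibre, and \eqref{thick}
give
\begin{equation}\label{first}
\alpha\leq2\sum_{i\in I}|\pr_iK|\leq n|K^+|.
\end{equation}
Second, points of $E$ in this fibre with the same vector $a_I$
maximize the same linear function on $K$, so they lie in a single
section $F_y$. Each vector $a_I$ that occurs is an integer point of
$10^{-4}n^2(K^+-z)^\circ$. As $K^+-z\subseteq[-2,2]^I$, the unit cube
centred at such a point is contained in
$(10^{-4}n^2+d)(K^+-z)^\circ$. By Lemma~\ref{santalo}, the number of
these points is at most
$$\frac1{|K^+|}\left(\frac{2\pi e(10^{-4}n^2+d)}d\right)^d
\leq\frac{(6\pi e\,10^{-4}n)^d}{|K^+|}.$$
Using \eqref{section} and $(d-1)!\geq n^{-1}(0.4n/e)^d$, we get
\begin{equation}\label{second}
\alpha\leq\frac{n^4(15\pi e^2\,10^{-4})^d}{|K^+|}\leq\frac{n^4\,16^{-d}}{|K^+|}.
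\end{equation}
Multiplying \eqref{first} and \eqref{second}, we find that
$$\alpha\leq n^{5/2}4^{-d}\leq n^{5/2}2^{-0.4n}(2\theta)^d.$$
By \eqref{fibres}, the fibres with $d\geq0.4n$ contribute at most
$n^{5/2}2^{-0.4n}$ to $\mu(E)$, and the lemma follows. \eop

\section{Proof of the Theorems}

\noindent{\bf Proof of Theorem \ref{lower}}: Combine Lemmas
\ref{blocks}, \ref{words} and \ref{main}. Since $m=8M$ and $4b=r-4s$,
we obtain
\begin{equation}
g(n)\geq M^{4b}\,|{\cal W}|\prod_{j\in\Sigma}L_j!
\geq\frac{n!}{2n^3\,(8e^2)^r\,M^{4s}}.
\end{equation}
By \eqref{param}, $M^{4s}=\exp\big(O((\log\log n)^2)\big)\leq n$ and
$r=(1600+o(1))\log_2n$. As $8e^2<2^6$, we have $(8e^2)^r\leq n^{9600}$
for large $n$. Hence
$$g(n)\geq n!\,n^{-9605}\geq(n-10^4)!,$$
as claimed. \eop

\noindent{\bf Proof of Theorem \ref{upper}}: By increasing $C$, we may
assume that $n$ is large. Let $P$ be as in Section 5. Lemmas
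\ref{integral} and \ref{large} and Markov's inequality give
$$\mu(\Gamma)\leq e^{-cn}+\frac{10^4}{n^2}\int_{\partial P}h\,d\mu\leq Cn^{-3/2}.$$
By \eqref{minvol}, $P$ has at most $Cn!/n^{5/2}$ regular facets.

By \eqref{minvol} and \eqref{budget}, at most $2n!/n^{5/2}$ facets
satisfy $\|a_F\|_1>n^{5/2}$ or $\mu(F)>n^3/(n-1)!$. Any other facet
which is not regular has a normal with $\ell_1$-norm at most $n^{5/2}$
and with at most $t=\lfloor0.6n\rfloor$ nonzero coordinates. Distinct
facets have distinct normals, so the number of these facets is at most
$$\binom nt\,2^t\binom{\lfloor n^{5/2}\rfloor+t}{t}\leq C^nn^{0.9n}\leq\frac{n!}{n^{5/2}}.$$
Adding the three bounds, we conclude that
$f_{n-1}(P)\leq Cn!/n^{5/2}\leq C(n-2)!/\sqrt n$. \eop

\end{document}
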